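\documentclass[pra,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}

\title{Exact strong-coupling density functionals for trapped one-dimensional spin-1 bosons at and beyond the integrable point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong-coupling ground state of harmonically trapped one-dimensional spin-1 bosons for density-density and spin-exchange couplings $c_2\le c_0<2c_2$. The phase diagram has been known at the integrable point $c_0=c_2$, from the Bethe ansatz and the local density approximation. Neither is assumed here. An explicit positive solution for any particle number shows that singlet pairs are the largest bound clusters if and only if $c_0\ge c_2$. It also yields a proof that the strongly coupled gas becomes a mixture of hard-core atoms and hard-core pairs with mutual coupling $\frac{4}{15}(c_0-c_2)$. Taking the particle number to infinity afterwards, we obtain the exact density functionals. At $c_0=c_2$ we confirm the mixed core and the critical polarization $P_c=1/5$. For every fixed ratio $1<c_0/c_2<2$ the mixed phase is absent and $P_c=0$. A purely paired core is then surrounded by fully polarized wings, and the density drops by the factor $2^{4/3}$ at their interface. The R-P phase diagram is given in closed form.
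\end{abstract}

\maketitle

\section{Introduction}

Spin-1 bosons in one dimension (1D) bind into singlet pairs when the singlet channel is attractive. At nonzero magnetization the pairs share the trap with polarized atoms, much as in the imbalanced attractive Fermi gas \cite{Orso,Liao}. The homogeneous gas is integrable when the density-density coupling $c_0$ equals the spin-exchange coupling $c_2$ \cite{KS,Cao}.

Most results on the paired gas concern this point. Cao \textit{et al.} \cite{Cao} gave the Bethe ansatz (BA) ground state, and Lee \textit{et al.} \cite{Lee} its magnetic phase diagram. Using the local density approximation (LDA), Kuhn \textit{et al.} \cite{Kuhn} found a mixed core with either paired or polarized wings. They expected the continuous transitions between these phases to persist for $c_0\neq c_2$. Wang and Zhang \cite{WZ} built a density-functional theory on the BA and the LDA. At strong coupling it gives two interpenetrating Tonks-Girardeau (TG) gases, with paired wings below the critical polarization $P_c=1/5$. K\"oper and Gasenzer \cite{KG} recently found similar phases in an integrable matrix extension. Away from integrability, the homogeneous gas has been treated at weak coupling \cite{Essler} and for large spin \cite{ST}.

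There are reasons to doubt that the integrable phase diagram is typical. In other 1D models, integrability makes an atom-dimer scattering length diverge \cite{Mora,PP}. It is also known that a mass difference favors separation of repulsive mixtures \cite{CuiHo,Pecak,Volosniev}, and a pair is twice as heavy as an atom. To our knowledge the consequences for the trapped spin-1 gas have not been worked out, and its strong-coupling limit has not been derived from the trapped Hamiltonian even at $c_0=c_2$.

In this paper we derive that limit for all $c_2\le c_0<2c_2$, and find that the mixed core and the value $1/5$ require fine tuning to the integrable point. The strong-coupling limit is taken first, at arbitrary fixed particle number $N$. Section II contains the model, the homogeneous system and the reduction of the trapped system to a density functional. Section III gives the profiles, first for the fully paired gas and then for the polarized one.

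\section{Theory}

\subsection{Model}

We measure lengths in units of $\sqrt{\hbar/m\omega}$ and energies in units of $\hbar\omega/2$, so that
\begin{equation}
H=\sum_{i=1}^N(-\partial_i^2+x_i^2)+\sum_{i<j}(c_0+c_2\mathbf S_i\cdot\mathbf S_j)\,\delta(x_i-x_j).
\end{equation}
Reference \cite{WZ} has $c_0=c_2=2U$. We assume $c_2>0$ and $c_0<2c_2$, and write the singlet and quintet couplings as
\begin{equation}
g_0=c_0-2c_2=-c=-4\kappa,\qquad g_2=c_0+c_2=2c+\eta,\qquad \eta=3(c_0-c_2).
\end{equation}
The pair has wave function $e^{-\kappa|x_1-x_2|}$ and binding energy $\epsilon_b=2\kappa^2$. Unless stated otherwise, $S^z=N_1\geq0$, $N=N_1+2N_2$ and $P=N_1/N$. We denote the magnetization density by $n_1$ and the total density by $n=n_1+2n_2$. From now on ``atom'' means an unpaired boson.

After changing the sign of $|-\rangle$, the unnormalized singlet is $|s\rangle=|{+}{-}\rangle+|{-}{+}\rangle+|00\rangle$, and $K=|s\rangle\langle s|$ has nonnegative entries. With $\Pi$ the quintet projector,
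\begin{equation}
H=H_I+\eta G+\sum_ix_i^2,\qquad
H_I=-\sum_i\partial_i^2+c\sum_{i<j}(2-K^{ij})\delta(x_i-x_j),\qquad
G=\sum_{i<j}\Pi^{ij}\delta(x_i-x_j).
\end{equation}
We use real symmetric wave functions and the scalar product $(\Theta,\Psi)=\frac1{N!}\sum_\sigma\int\Theta_\sigma\Psi_\sigma$, where $\sigma$ runs over spin configurations. Let $\mathfrak h$ be the bilinear form of the integrable Hamiltonian $H_I$. A \emph{solution of energy $E$} is a locally Lipschitz $\Phi$ with $\mathfrak h(\Theta,\Phi)=E(\Theta,\Phi)$ for all compactly supported Lipschitz $\Theta$. It need not be normalizable.

\subsection{Positive threshold solution for homogeneous system}

We first construct an operator that adds a pair. It is a corner entry of a monodromy matrix of the Kulish-Sklyanin type \cite{KS,FK}, at zero rapidity. The useful point is that its kernel can be made nonnegative. We verify the required commutation relation directly.

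Take an auxiliary space with orthonormal basis $|l\rangle,|+\rangle,|0\rangle,|-\rangle,|r\rangle$. For a spin value $\tau$ put $\bar\tau=-\tau$ and
\begin{equation}
\sA=-\kappa\sum_\tau|\tau\rangle\langle\tau|,\qquad
\sB_\tau=|l\rangle\langle\tau|+|\bar\tau\rangle\langle r|,\qquad
\sC_\tau=c\,\big(|\tau\rangle\langle l|+|r\rangle\langle\bar\tau|\big).
\end{equation}
To points $t_1<\dots<t_j$ carrying matrices $\mathsf O_1,\dots,\mathsf O_j$ assign the weight
$\mathcal K=\langle l|\mathsf O_1e^{(t_2-t_1)\sA}\mathsf O_2\cdots\mathsf O_j|r\rangle$.
For an $N$-body function $\Phi$ define the $(N+2)$-body function
\begin{equation}
(T\Phi)(x,\sigma)=\sum_{|S|\ge2}\ \sum_\tau\int_{z_1<\dots<z_{|S|-2}}\!\!dz\;\mathcal K\;\Phi(x_{S^c},\sigma_{S^c};z,\tau).\label{T}
\end{equation}
Here $S$ runs over subsets of the labels. The point $x_i$ with $i\in S$ carries $\sB_{\sigma_i}$, the point $z_j$ carries $\sC_{\tau_j}$, and the remaining bosons are spectators.

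Clearly $\mathcal K\ge0$, and $T$ conserves $S^z$. In a nonzero term every $z_j$ lies between two of the $x_i$. The $\sB_\tau$ commute with each other, as do the $\sC_\tau$, so there is no jump when two points of the same kind cross. Hence $T$ preserves the local Lipschitz property, and $T^\dagger$ maps smooth compactly supported functions to Lipschitz compactly supported ones.

\medskip\noindent\textbf{Lemma 1.} \textit{If $\Phi$ is a solution of energy $E$, then $T\Phi$ is a solution of energy $E-\epsilon_b$.}

\smallskip\noindent\textit{Proof.} It suffices to show, for smooth compactly supported $\Theta$, that
\begin{equation}
\mathfrak h(\Theta,T\Phi)-\mathfrak h(T^\dagger\Theta,\Phi)=-2\kappa^2(\Theta,T\Phi).\label{inter}
\end{equation}
By mollification and polarization we may take $\Theta=p^{\otimes(N+2)}$ and $\Phi=q^{\otimes N}$, with smooth compactly supported spinors $p,q$. Put $\sB=\sum p_\tau\sB_\tau$ and $\sC=\sum q_\tau\sC_\tau$. Let $\sU(a,b)$ be the exponential of $\sA+\sB+\sC$ on $[a,b]$, ordered from left to right. Equation (\ref{T}) says that
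\begin{equation}
\sum_N(p^{\otimes(N+2)},Tq^{\otimes N})=e^{\int p\cdot q}\,\langle l|\sU(-\infty,\infty)|r\rangle.\label{gen}
\end{equation}
The kinetic terms in Eq.~(\ref{inter}) vary this expression by $\delta p=-p''$, $\delta q=q''$. The contact interaction has the symbol
$h(p,q)=c(p\cdot q)^2-\frac c2(p\cdot\bar p)(q\cdot\bar q)$, where $\bar p_\tau=p_{\bar\tau}$. The derivative $\delta/\delta p_\tau(x)$ inserts $q_\tau+\sB_\tau$ at $x$, and $\delta/\delta q_\tau(x)$ inserts $p_\tau+\sC_\tau$. The left side of Eq.~(\ref{inter}), summed over $N$, is therefore
\begin{equation}
e^{\int p\cdot q}\int dx\,\langle l|\sU(-\infty,x)\,\sQ\,\sU(x,\infty)|r\rangle,\qquad
\sQ=-\sB''+\sC''+h\big(p,(q_\tau+\sB_\tau)\big)-h\big((p_\tau+\sC_\tau),q\big).\label{ins}
\end{equation}
Let $\sZ=|l\rangle\langle l|-|r\rangle\langle r|$ and
$\sD=[\sB,\sC]=c\,[(p\cdot q)\sZ+|\bar p\rangle\langle\bar q|-|q\rangle\langle p|]$. Multiplication gives
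\[
[\sD,\sB]=\sum_\tau\frac{\partial h}{\partial q_\tau}\sB_\tau,\quad
[\sD,\sC]=-\sum_\tau\frac{\partial h}{\partial p_\tau}\sC_\tau,\quad
h\big(p,(\sB_\tau)\big)=-\tfrac c2\sB^2,\quad
h\big((\sC_\tau),q\big)=-\tfrac c2\sC^2 .
\]
Thus $\sQ=-\sB''+\sC''+[\sD,\sB+\sC]-2\kappa(\sB^2-\sC^2)$. We also have $[\sA,\sD]=0$ and $[\sZ,\sB+\sC]=\sB-\sC$. For $\mathsf O=\sB$ or $\sC$, we have $[\sA,[\sA,\mathsf O]]=\kappa^2\mathsf O$ and $[\mathsf O,[\sA,\mathsf O]]=-2\kappa\mathsf O^2$. These relations and the Jacobi identity give
\begin{equation}
\sQ=\sM'+[\sA+\sB+\sC,\sM],\qquad \sM=-\sB'+\sC'+[\sA,\sB-\sC]-\sD+\kappa^2\sZ .
\end{equation}
The integrand in Eq.~(\ref{ins}) is now a total derivative. Since $\sM(\pm\infty)=\kappa^2\sZ$, the result is $-2\kappa^2$ times Eq.~(\ref{gen}). Comparing degrees in $q$ proves Eq.~(\ref{inter}). $\square$

\medskip
The same calculation applies to scalar bosons, with $\sA=0$, $\sB=p|l\rangle\langle r|$, $\sC=cq|r\rangle\langle l|$, $h=cp^2q^2$ and $\sM=-\sB'+\sC'-\sD$. It gives the usual BA creation operator $T_0$ \cite{Sklyanin}, which adds one boson at zero energy. Hence $\Lambda_j=T_0^j1$ is a positive zero-energy solution for the coupling $2c$, and
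\begin{equation}
\Phi=T^{N_2}\big(\Lambda_{N_1}|{+}\cdots{+}\rangle\big)\label{Phi}
\end{equation}
is a solution of energy $-N_2\epsilon_b$. The terms with $|S|=2$ already make $\Phi_\sigma$ strictly positive for every $\sigma$ with $S^z=N_1$. If $N-S^z$ is odd, we get a positive solution by starting from $\Lambda_{S^z+1}$ times the symmetrization of $|0{+}\cdots{+}\rangle$, which every $K^{ij}$ annihilates. Negative $S^z$ follows by spin reversal.

Write $\Psi_\sigma=u_\sigma\Phi_\sigma$ and test the equation for $\Phi$ with $u^2\Phi$. This gives the ground-state representation
\begin{equation}
\mathfrak h(\Psi,\Psi)-E\|\Psi\|^2=\frac1{N!}\int\Big[\sum_\sigma\Phi_\sigma^2|\nabla u_\sigma|^2+\frac c2\sum_{i<j}\delta(x_i-x_j)\sum_{\sigma,\sigma'}K^{ij}_{\sigma\sigma'}\Phi_\sigma\Phi_{\sigma'}(u_\sigma-u_{\sigma'})^2\Big]\label{gsr}
\end{equation}
for compactly supported $\Psi$. By Fatou's lemma it holds with $\ge$ for every $\Psi$ of finite energy.

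For three bosons, Eq.~(\ref{T}) gives, after division by 5,
\begin{equation}
\Phi^{(3)}=\sum_{k=1}^3e^{-\kappa|x_i-x_j|}\Big(1-\tfrac45e^{-\kappa d_k}\Big)|s\rangle_{ij}|+\rangle_k ,\label{three}
\end{equation}
where $d_k$ is the distance from $x_k$ to the interval between the other two bosons $i,j$. This function is bounded, which signals a zero-energy atom-pair resonance.

\medskip\noindent\textbf{Theorem 1.} \textit{Remove the trap. If $c_0\ge c_2$, then for all $N$ and $S^z$ the spectrum begins at $-\epsilon_b\lfloor(N-|S^z|)/2\rfloor$, so no cluster binds below the threshold of free atoms and pairs. If $c_0<c_2$, an atom and a pair bind into a trimer.}

\smallskip\noindent\textit{Proof.} For $\eta\ge0$ the lower bound is Eq.~(\ref{gsr}), and distant slow atoms and pairs approach it. For $\eta<0$, separate the center of mass and cut off $\Phi^{(3)}$ smoothly at relative distance $L$. The right side of Eq.~(\ref{gsr}) is $O(1/L)$, while the term $\eta G$ tends to a negative constant. The energy thus falls below the continuum threshold $-\epsilon_b$. $\square$

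\subsection{Estimates for the threshold solution}

A \emph{pairing} $M$ is a set of $N_2$ disjoint pairs of labels. Let $|M\rangle$ carry $|s\rangle$ on the pairs and $|+\rangle$ on the atoms, and call $\sigma$ \emph{compatible} with $M$ if $\langle\sigma|M\rangle=1$. Let $y_i$ be the atom positions, $X_a$ the pair midpoints and $\rho_a/\kappa$ the pair lengths, and put $|\rho|=\sum_a\rho_a$. On the convex set
$\Omega=\{y_1<\dots<y_{N_1},\ X_1<\dots<X_{N_2}\}$ define
\begin{equation}
V=\prod_{i<j}(y_j-y_i)\prod_{a<b}(X_b-X_a),\qquad
W_\kappa=\prod_{i<j}(\kappa^{-1}+y_j-y_i)\prod_{a<b}(\kappa^{-1}+X_b-X_a).
\end{equation}
Let $D$ be the degree of $V$. The constants $C$, $C_L$ and $\theta>0$ below may depend on $N$, but not on $\kappa$.

\medskip\noindent\textbf{Lemma 2.} \textit{A positive multiple of the solution (\ref{Phi}) has the form $\Phi_\kappa=(2\kappa/3)^{N_2/2}\sum_Mf_\kappa(y,X,\rho)|M\rangle$, where}
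\begin{align}
&0<f_\kappa\le CW_\kappa e^{-\theta|\rho|},\label{up}\\
&f_\kappa\ge W_\kappa/C_L\quad\text{if all }\rho_a\le L,\label{low}\\
&f_\kappa=Ve^{-|\rho|}\prod_{i,a}\big(1-\tfrac45e^{-\kappa d_{ia}}\big)+o(1)\quad\text{as }\kappa\to\infty.\label{asy}
\end{align}
\textit{Here $d_{ia}$ is the distance from atom $i$ to the interval spanned by pair $a$. The error is uniform for bounded $\rho$ and $(y,X)$ in compact subsets of $\Omega$.}

\smallskip\noindent\textit{Proof.} We measure lengths in units of $1/\kappa$, so that $c=4$, and put $w(t)=\prod_{i<j}(1+|t_i-t_j|)$. We show that one application of $T$ preserves the three statements.

In a nonzero weight $\mathcal K$ the points form disjoint segments $[t_1,t_2],[t_3,t_4],\dots$, each with a factor $e^{-\text{length}}$. A segment of type BB takes $l$ to $r$ and creates $|s\rangle$. A CC segment takes $r$ to $l$ and contracts with $\langle s|$. The types BC ($l$ to $l$) and CB ($r$ to $r$) move a boson without changing its spin. Thus BB segments, at midpoints $Y_j$, alternate with CC segments, at midpoints $Z_j$:
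\[
Y_0<Z_1<Y_1<\dots<Z_k<Y_k .
\]
The operator $T_0$ has the same structure, with only these two types, shrunk to points. The arguments below, with $y$ in place of $X$, therefore also establish the starting case $N_2=0$.

Join the segments to the pairs of an input pairing. A chain linking two input atoms vanishes, because $\langle s|{+}{+}\rangle=0$. The other connected pieces are BB segments, closed loops (each worth 3), chains from an input atom to an output atom, and chains linking two output bosons. We call the last kind \emph{through pairs} and denote their midpoints by $X'$. This gives the expansion in $|M\rangle$ with positive coefficients. In every piece, the number of input pairs equals the number of CC segments plus the number of through pairs.

\emph{Upper bound.} Let $\ell$ be the total length of the segments and input pairs, so that $|\rho|\le\ell$ for the output. By the counting just made, the input atoms can be matched with $y$, and the input pairs with $(X',Z)$, within distance $\ell$. The integrand is therefore at most $C(1+\ell)^De^{-\theta\ell}w(y)w(X',Z)$, where we take $\theta\le1$. Moreover
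\begin{equation}
w(X',Z)\prod_{j=1}^k(Y_j-Y_{j-1})\le w(X',Y).\label{lace}
\end{equation}
To see this, use $Z_j-Z_i\le Y_j-Y_{i-1}$ for $i<j$. For $t\in X'$, bound $|t-Z_j|$ by $|t-Y_j|$ if $Z_j>t$, and by $|t-Y_{j-1}|$ otherwise. No factor on the right is used twice, and for each $t$ one factor is left over. Integrating over $Z$ and the segment lengths proves Eq.~(\ref{up}), with a smaller $\theta$.

\emph{Lower bound.} Choose a maximal set of output pairs whose midpoints $Y_j$ are at least $3(L+1)$ apart. Keep only the term in which these are BB segments and all other bosons are spectators. Let each CC segment form a loop with one input pair, have length at most 1, and have $Z_j$ in the middle third of $(Y_{j-1},Y_j)$. Every $t\in X'$ is within $3(L+1)$ of some $Y_j$. Hence each comparison in Eq.~(\ref{lace}) can be reversed up to a constant, and the leftover factors are bounded. This proves Eq.~(\ref{low}).

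\emph{Asymptotics.} The distances between like objects are now of order $\kappa$. Terms with a through pair are smaller by $O(1/\kappa)$, because of the leftover factor. By the same bound we may restrict to bounded $\ell$, and to $Z_j$ at least $\varepsilon\kappa$ away from all output bosons, with arbitrarily small error. Each CC segment then forms its own loop and, by induction, contributes $3c^2\int_0^\infty e^{-2t}dt$. Each atom is either a spectator or the end of a BC or CB segment, which points toward the adjacent BB segment and cannot enter it. At distance $d$ from that segment the atom contributes $1+4\int_0^de^{-t}dt=5(1-\frac45e^{-d})$. Finally, integrating the Vandermonde product of the $Z_j$ over the interlacing region gives that of the $Y_j$, divided by $k!$. This proves Eq.~(\ref{asy}) up to a positive constant, which we absorb. $\square$

\medskip
For a continuous symmetric function $\chi$ of compact support, let $\hat\chi(y,X)=\chi(y,X,X)$. Lemma 2 and dominated convergence give
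\begin{equation}
(\Phi_\kappa,\chi\Phi_\kappa)\to\int_\Omega\hat\chi V^2,\qquad
(\Phi_\kappa,\chi G\Phi_\kappa)\to\frac4{45}\sum_{i,a}\int_\Omega\delta(y_i-X_a)\,\hat\chi V^2.\label{meas}
\end{equation}
In the first limit, a cross term between different pairings confines an extra coordinate to a range $1/\kappa$ and drops out. In the second, $\Pi^{ij}$ annihilates the pairings that contain $(ij)$. Contacts between like objects drop out because $W_\kappa\to0$ there, and terms that confine an extra coordinate drop out as before. Only isolated atom-pair collisions remain, and these are described by $\Phi^{(3)}$.

The constant is found as follows. The vector $|s\rangle_{23}|+\rangle_1+|s\rangle_{13}|+\rangle_2$ has squared norm 8, of which $4/3$ lies in the singlet channel of $(12)$ and $20/3$ in the quintet. Its coefficient in Eq.~(\ref{three}) at $x_1=x_2$ is $\frac15e^{-\kappa|x_3-x_1|}$. The three contacts thus give $3\cdot\frac1{25}\cdot\frac{20}{3}\cdot\frac1\kappa=\frac{4}{5\kappa}$ per unit center-of-mass length. The integral of $|\Phi^{(3)}|^2$ is $9/\kappa$ per unit $dy\,dX$ at large separation, and the ratio is $4/45$.

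\subsection{Effective Hamiltonian for trapped system}

Consider hard-core atoms and hard-core pairs with the Hamiltonian
\begin{equation}
H_\lambda=\sum_i(-\partial_{y_i}^2+y_i^2)+\sum_a\big(-\tfrac12\partial_{X_a}^2+2X_a^2\big)+\lambda\sum_{i,a}\delta(y_i-X_a),
\end{equation}
acting on functions $F$ on $\Omega$ that vanish at $\partial\Omega$. Let $\Omega^\circ$ be $\Omega$ without the planes $y_i=X_a$. For $\lambda=\infty$ we require $F$ to vanish on these planes too. The map
$J_\kappa F=(2\kappa/3)^{N_2/2}\sum_MF(y,X)e^{-|\rho|}|M\rangle$
is uniformly bounded and preserves scalar products as $\kappa\to\infty$.

\medskip\noindent\textbf{Theorem 2.} \textit{Fix $N_1$ and $N_2$. Let $\kappa\to\infty$ with $0\le\eta\le C\kappa$ and}
\begin{equation}
\tfrac4{15}(c_0-c_2)\to\lambda\in[0,\infty].\label{lam}
\end{equation}
\textit{Then each eigenvalue of $H+N_2\epsilon_b$ converges to the corresponding eigenvalue of $H_\lambda$. Every sequence of normalized ground states has a subsequence with $\|\Psi_\kappa-J_\kappa F\|\to0$, where $F$ is a ground state of $H_\lambda$. Along it, $n_1$ and $n_2$ converge weakly to the atom and pair densities of $F$.}

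\smallskip
A fixed ratio $1<c_0/c_2<2$ corresponds to $\lambda=\infty$, and the integrable point to $\lambda=0$.

\smallskip\noindent\textit{Proof.} Write $|\nabla v|_*^2=|\nabla_yv|^2+\frac12|\nabla_Xv|^2$. Since $V$ is harmonic in $y$ and in $X$,
\begin{equation}
\int_\Omega|\nabla(Vv)|_*^2=\int_\Omega V^2|\nabla v|_*^2\label{harm}
\end{equation}
for compactly supported $v$. Whenever $\int V^2(|\nabla v|^2+v^2)<\infty$, the identity still holds and $Vv\in H_0^1(\Omega)$. Indeed, one may truncate $v$ in size and in support, and then cut it off within distance $\varepsilon$ of $\partial\Omega$ at a cost that vanishes with $\varepsilon$, because $V=O(\varepsilon)$ there.

\emph{(i) Upper bound.} Take $\Psi=\chi\Phi_\kappa$ with $\chi$ smooth, symmetric and compactly supported. At $\rho=0$, symmetry gives $|\nabla\chi|^2=|\nabla\hat\chi|_*^2$. For finite $\lambda$, Eqs.~(\ref{gsr}), (\ref{meas}) and (\ref{harm}) show that the norm and shifted energy of $\Psi$ converge to the norm and $H_\lambda$ energy of $V\hat\chi$.

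Such functions are dense in the form domain. Distinct points of $\Omega$ give distinct unordered configurations, so a partition of unity makes this a local question. For an atom-pair triple with center of mass $\bar x$, the symmetric function $\sum_k(x_k-\bar x)^3$ equals $\frac29(y_i-X_a)^3$ at $\rho_a=0$. Hence any smooth function that is independent of $y_i-X_a$ at fixed $\bar x$ near each collision plane is locally a $\hat\chi$. These functions are dense in $H^1$.

For $\lambda=\infty$, choose $\chi$ supported close to the configurations of a compact subset of $\Omega^\circ$. Only one pairing is short there, and $G$ annihilates it, so $\eta\langle G\rangle$ is exponentially small. In both cases the min-max principle bounds every eigenvalue from above.

\emph{(ii) Compactness.} Now let $\Psi_\kappa=u\Phi_\kappa$ be normalized, with $\mathcal E_\kappa=\langle H\rangle+N_2\epsilon_b\le C$. In Eq.~(\ref{gsr}) keep only the products of a pairing with itself. All discarded terms are nonnegative, so
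\begin{equation}
\mathcal E_\kappa\ge\int_\Omega\int d\nu\,f_\kappa^2\big(|\nabla u|_*^2+2\kappa^2|\nabla_\rho u|^2\big)+\kappa^2\mathcal S+\eta\langle G\rangle+\Big\langle\sum_ix_i^2\Big\rangle.\label{red}
\end{equation}
Here $d\nu$ is $(2/3)^{N_2}d\rho$ together with the sum over compatible spins, and $\int d\nu\,e^{-2|\rho|}=1$. The term $\mathcal S$ is a fixed positive multiple of the integral of $f_\kappa^2(u_\sigma-u_{\sigma'})^2$ over the faces $\rho_a=0$, summed over compatible $\sigma,\sigma'$ that differ only on pair $a$. These spin flips connect all compatible configurations.

Let $v_\kappa(y,X)$ be the average of $u$ over compatible spins and $\rho\in[0,1]^{N_2}$. Equation (\ref{low}) and the Poincar\'e and trace inequalities in $\rho$ give
\begin{equation}
\int_\Omega W_\kappa^2\int_{\rho_a\le L}d\nu\,|u-v_\kappa|^2\le\frac{C_L}{\kappa^2},\qquad
\int_\Omega W_\kappa^2\big(|\nabla v_\kappa|^2+v_\kappa^2\big)\le C.\label{poin}
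\end{equation}
On a convex set of diameter $d$ with a log-concave weight $\mu$, one has $\inf_t\int\mu|v-t|^2\le(d/\pi)^2\int\mu|\nabla v|^2$ \cite{FNT}. The weight $W_\kappa^2$ is log-concave on $\Omega$. Applying the inequality to the intersections of $\Omega$ with cubes of side $\varepsilon$, we find that $W_\kappa v_\kappa$ is within $O(\varepsilon)$ in $L^2$ of $W_\kappa$ times a step function. Since $W_\kappa\to V$ locally uniformly, a subsequence satisfies $W_\kappa v_\kappa\to F=Vv$ in $L^2$ on every bounded part of $\Omega$. Also $v_\kappa\to v$ weakly in $H^1_{\rm loc}(\Omega)$, and $F\in H_0^1(\Omega)$.

\emph{(iii) No norm is lost.} Call $(x,\sigma)$ \emph{$L$-paired} if $\sigma$ is compatible with a pairing that has all $\rho_a\le L$. Order the bosons. For each gap choose a quadratic partition of unity into ``open'' (at least $L/2N\kappa$) and ``closed'' (at most $L/N\kappa$). The IMS localization error is at most $C\kappa^2/L^2$.

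In each localized piece, the open gaps separate noninteracting clusters, with particle numbers $N_\alpha$ and conserved magnetizations $S_\alpha$. By Theorem 1 the energy is at least $-(N_2-1)\epsilon_b$, unless every $S_\alpha\ge0$ and every $N_\alpha-S_\alpha$ is even. In that case one can pair bosons within the clusters, and the configuration is $L$-paired. The probability of not being $L$-paired is therefore at most $C(L^{-2}+\kappa^{-2})$.

On a configuration that is $L$-paired by $M$, we claim that
\begin{equation}
\Phi_{\kappa,\sigma}\le C_L\kappa^{N_2/2}W_\kappa(y,X).\label{comp}
\end{equation}
Superpose $M$ on another compatible pairing $M'$. Spins are reversed along each link and equal $+$ at both ends of an open chain. Every chain thus has an even number of links. The atoms and pairs of $M$ can then be matched with those of $M'$ within each chain or loop, so $W_\kappa(M')\le C(1+|\rho|+|\rho'|)^DW_\kappa(M)$. Equation (\ref{up}) now gives Eq.~(\ref{comp}).

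By Eqs.~(\ref{poin}) and (\ref{comp}), the probability of being $L$-paired with $(y,X)$ in a bounded set $B$ is at most $C_L\int_BF^2+o(1)$. This is small when $B$ is a thin neighborhood of the collision planes and of $\partial\Omega$. The trap controls large distances. On the remaining compact subset of $\Omega^\circ$, $u\to v$ in $L^2$, $f_\kappa\to Ve^{-|\rho|}$ uniformly, and the other pairings are exponentially small. Hence $\|\Psi_\kappa-J_\kappa F\|\to0$.

\emph{(iv) Lower bound.} Restrict the first term of Eq.~(\ref{red}) to $\rho_a\le L$ and a compact subset of $\Omega^\circ$, use weak lower semicontinuity, and then remove the restrictions. The lower limit is at least the kinetic energy (\ref{harm}). The trap energy is handled by Fatou's lemma.

For the contact term, take a compact piece $\Gamma$ of a plane $y_i=X_a$ that avoids the other planes. Parametrize nearby configurations by $\zeta\in\Gamma$ and by variables $\xi$. These are the two relative coordinates of the triple and the other pair lengths, all multiplied by $\kappa$ and bounded by $L$. Allow the triple all six spin states of magnetization 1, which the operators $K^{ij}$ connect.

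In this region $\Phi_{\kappa,\sigma}^2\ge\kappa^{N_2}/C_L$, and the volume element is proportional to $\kappa^{-N_2-1}d\xi\,d\zeta$. By Eq.~(\ref{gsr}), the integrals of $|\nabla_\xi u|^2$ and of the squared spin-flip differences are $O(1/\kappa)$. The Poincar\'e and trace inequalities then let us replace $u$ on the contact planes, with vanishing $L^2$ error, by its mean over any fixed open subset of the $(\xi,\sigma)$ region. Choose the subset so that this mean is the average of $v_\kappa$ across $|y_i-X_a|\le1/\kappa$. That average converges in $L^2(\Gamma)$ to the trace of $v$. The calculation leading to Eq.~(\ref{meas}) now applies, and enlarging $L$ and $\Gamma$ gives
\[
\liminf\,\langle G\rangle\ge\frac4{45}\sum_{i,a}\int_\Omega\delta(y_i-X_a)F^2 .
\]
Since $4\eta/45\to\lambda$, we obtain $\liminf\mathcal E_\kappa\ge\langle F,H_\lambda F\rangle$. For $\lambda=\infty$ the bound forces $F$ to vanish on the collision planes.

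By (i), steps (ii)--(iv) apply to any fixed number of lowest eigenfunctions and to their linear combinations. Their limits are orthonormal by (iii), so the min-max principle completes the proof. $\square$

\subsection{Density functionals}

For large $N$ the relevant functionals are
\begin{align}
\mathcal F_0[n_1,n_2]&=\int dx\,\Big[\frac{\pi^2}3\Big(n_1^3+\frac12n_2^3\Big)+x^2(n_1+2n_2)\Big],\label{F0}\\
\mathcal F_\infty[n_1,n_2]&=\int dx\,\Big[\frac{\pi^2}3\big(n_1+2^{-1/3}n_2\big)^3+x^2(n_1+2n_2)\Big].\label{Finf}
\end{align}
The first is the Thomas-Fermi functional of Ref.~\cite{WZ}. The second replaces it away from the integrable point.

\medskip\noindent\textbf{Theorem 3.} \textit{Let $N\to\infty$ with $N_1/N\to P$. Put $\mathcal F=\mathcal F_0$ if $0\le\lambda=o(\sqrt N)$, and $\mathcal F=\mathcal F_\infty$ if $\lambda=\infty$. The ground-state energy of $H_\lambda$, divided by $N^2$, converges to the minimum of $\mathcal F$ over $n_j\ge0$ with $\int n_1=P$ and $\int2n_2=1-P$. For any ground states, the densities $N^{-1/2}n_j(\sqrt Nx)$ converge weakly to the unique minimizer.}

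\smallskip\noindent\textit{Proof.} We adapt the phase-space bounds of Lieb \cite{Lieb} and of Li and Yau \cite{LY} to unequal masses. For $\lambda=\infty$, fix an ordering $t_1<\dots<t_Q$ of the $Q=N_1+N_2$ objects. Put $\beta_j=1$ if the $j$th object is an atom and $\beta_j=2^{1/3}$ if it is a pair. The kinetic energy is $E_{\rm kin}=\sum_j\beta_j^{-3}\|\partial_jF\|^2$. Extend $F$ to a normalized antisymmetric function $F_A$, and extend $\alpha=\sum_j\beta_jt_j$ symmetrically. Take a real, even, normalized $\varphi\in C_c^\infty$. Since $e^{-ik\alpha}F_A$ is antisymmetric, the Pauli principle gives
\[
0\le\mu(z,k)\equiv Q\int dt'\,\Big|\int dt\,\varphi(t-z)\,e^{-ik\alpha(t,t')}F_A(t,t')\Big|^2\le1,
\]
where $t'$ denotes the other $Q-1$ coordinates.

At fixed $t'$, $\alpha$ is continuous and increasing in $t$, with slope $\beta_j$ when $t$ is the $j$th point. In the variable $\alpha$, the inner integral is the Fourier transform of $\varphi F_A/\beta_j$. This function is in $H^1$, because $F_A$ vanishes wherever the slope jumps. With $\varrho=n_1+2^{-1/3}n_2$, Plancherel's theorem gives
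\[
\int\frac{dk}{2\pi}\,\mu=(\varrho*\varphi^2)(z),\qquad
\int\frac{dz\,dk}{2\pi}\,k^2\mu=E_{\rm kin}+\|\varphi'\|^2\sum_j\beta_j^{-3}.
\]
At given $\int\mu\,dk$, the second moment is smallest for a filled interval. Hence
\begin{equation}
E_{\rm kin}\ge\frac{\pi^2}3\int(\varrho*\varphi^2)^3-Q\|\varphi'\|^2.\label{kin}
\end{equation}
By convexity this extends to superpositions of orderings. Smoothing changes the trap energy by $O(N)$, so the total energy is at least $\mathcal F_\infty[n_1*\varphi^2,n_2*\varphi^2]-O(N)$.

The minimizer, found in Sec.~III\,B, has only one species at each point. Divide the support of each species into intervals of length at most $\varepsilon\sqrt N$, and fill them with Dirichlet Fermi seas of the prescribed particle numbers. As $N\to\infty$ and then $\varepsilon\to0$, this gives the matching upper bound.

For $\lambda=o(\sqrt N)$, drop the interaction and apply Eq.~(\ref{kin}) to each species separately. This gives the lower bound with $\mathcal F_0$. The product of the two oscillator Fermi seas has densities $O(\sqrt N)$ and energy $N_1^2+N_2^2+O(\lambda N^{3/2})$, which matches it.

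In both cases the rescaled smoothed densities form a minimizing sequence that is tight and bounded in $L^3$. By convexity, every weak limit is a minimizer. The smoothing length vanishes after rescaling. The minimizer is unique, by strict convexity for $\mathcal F_0$ and by Sec.~III\,B for $\mathcal F_\infty$. $\square$

\section{Results}

\subsection{$P=0$ system}

Without unpaired atoms $\lambda$ plays no role. For every fixed ratio $1\le c_0/c_2<2$ and every even $N$, Theorem 2 gives a TG gas of $N/2$ pairs of mass $2m$. The ground-state energy is $-N\epsilon_b/2+N^2/4+o(1)$. The limit seen numerically in Ref.~\cite{WZ} is therefore exact, and it does not depend on integrability.

The four-boson solution gives a check against the BA. Set $\kappa=1$ and let the two pairs be separated by a large gap $d$. Apart from the factor $e^{-|\rho|}$, the terms of Eq.~(\ref{T}) with $|S|=2,3,4$ contribute $2$, $8+4|\rho|$ and $24d-12+8|\rho|$. Their sum is $24(X_2-X_1-\frac1{12})$, so the pair-pair scattering length is $1/(12\kappa)$. The pair-pair kernel in the BA equations of Ref.~\cite{WZ} equals $(\frac16+\frac14-\frac12)/\kappa=-1/(12\kappa)$ at zero rapidity, which gives the same excluded length.

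\subsection{$P\neq0$ system}

At $c_0=c_2$, Theorem 2 gives two independent TG gases for every $N$, including their density oscillations. For large $N$ the minimizer of Eq.~(\ref{F0}) is
\begin{equation}
n_1=\frac1\pi\sqrt{R_1^2-x^2},\qquad n_2=\frac2\pi\sqrt{R_2^2-x^2},\qquad R_1^2=2NP,\qquad R_2^2=\frac{N(1-P)}2 .
\end{equation}
The core is mixed, and the radii cross at $P_c=1/5$. This proves the Thomas-Fermi phase diagram of Ref.~\cite{WZ}, and shows that it survives detunings $0\le c_0-c_2=o(\sqrt N)$.

For a fixed ratio $1<c_0/c_2<2$ we must minimize Eq.~(\ref{Finf}). Put $b=2^{4/3}$, $\varrho_1=n_1$ and $\varrho_2=2n_2/b$. The integrand becomes $\frac{\pi^2}3(\varrho_1+\varrho_2)^3+x^2(\varrho_1+b\varrho_2)$. For $R_2\le R_1$ consider
\begin{equation}
\begin{aligned}
2n_2&=\frac b\pi\sqrt{R_1^2-R_2^2+b(R_2^2-x^2)},& n_1&=0,&&|x|<R_2,\\
n_1&=\frac1\pi\sqrt{R_1^2-x^2},& n_2&=0,&&R_2<|x|<R_1,
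\end{aligned}\label{prof}
\end{equation}
with vacuum outside. Since $b>1$, the sum $\varrho=\varrho_1+\varrho_2$ satisfies
\[
\pi^2\varrho^2+x^2\ge R_1^2,\qquad \pi^2\varrho^2+bx^2\ge R_1^2+(b-1)R_2^2 .
\]
The first is an equality exactly for $R_2\le|x|\le R_1$, and the second exactly for $|x|\le R_2$. The left sides are the derivatives of the functional with respect to $\varrho_1$ and $\varrho_2$. By convexity, Eq.~(\ref{prof}) is a minimizer for its own particle numbers. Strict convexity in $\varrho$ fixes the sum, and the equality sets fix the species at each point. The minimizer is therefore unique.

With $R_2=R_1\cos\vartheta$, the normalization reads
\begin{equation}
\begin{aligned}
\frac{\pi NP}{R_1^2}&=\vartheta-\sin\vartheta\cos\vartheta,\\
\frac{\pi N(1-P)}{R_1^2}&=b\sin\vartheta\cos\vartheta+\sqrt b\,(\sin^2\vartheta+b\cos^2\vartheta)\arctan(\sqrt b\cot\vartheta).
\end{aligned}\label{RP}
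\end{equation}
As $\vartheta$ runs from $0$ to $\pi/2$, $P$ takes every value from 0 to 1. Equation (\ref{RP}) is the complete R-P phase diagram, and it is the same for all ratios $1<c_0/c_2<2$.

For every $0<P<1$ the core is purely paired and the wings are fully polarized. The radii meet only at $P=0$, so that
\begin{equation}
P_c=0,\qquad 1-\frac{R_2}{R_1}\simeq\frac12(3\pi P)^{2/3}\quad(P\to0).
\end{equation}
A small magnetization thus collects at the edge of the cloud, whereas at the integrable point it collects at the center. At $P=1/5$, where both integrable radii equal $0.63\sqrt N$, Eq.~(\ref{RP}) gives $\vartheta\approx1.07$, $R_1\approx0.98\sqrt N$ and $R_2\approx0.47\sqrt N$.

The boundary between the two regions is discontinuous. From Eq.~(\ref{prof}),
\begin{equation}
\frac{n(R_2-0)}{n(R_2+0)}=2^{4/3},
\end{equation}
independently of $P$ and of $c_0/c_2$. In this limit, the continuous inner transitions of Ref.~\cite{Kuhn} are replaced by a jump from the paired phase to the ferromagnetic phase.

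\section{Conclusion}

We have derived the strong-coupling limit of the trapped 1D spin-1 Bose gas from its Hamiltonian, for any particle number and for the entire range $c_2\le c_0<2c_2$ in which pairs bind and larger clusters do not. The integrable point is the trimer threshold, and the resonance there is what lets atoms and pairs pass through each other. A detuning produces the atom-pair repulsion $\frac4{15}(c_0-c_2)$. At any fixed ratio $c_0/c_2>1$ in this range, the mixed core disappears and the critical polarization falls from $1/5$ to $0$. The unpolarized core and the density ratio $2^{4/3}$ could be tested by spin-resolved imaging.

The constants in Theorem 2 depend on $N$, so we have not established how large the coupling must be for a given $N$. We have also not determined the large-$N$ profiles in the crossover $\lambda\sim\sqrt N$, or the many-body phase on the trimer side $c_0<c_2$.

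\end{document}
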